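\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}

\newcommand{\io}{\ensuremath{(\infty,1)}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Orb}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fin}{\mathcal{S}_*^{\mathrm{fin}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{^{\mathrm{op}}}
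\newcommand{\pp}{\mathbin{\square}}
\newcommand{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Parametrized spectra have a strict linear univalent model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Quillen model category of parametrized spectra that interprets homotopy type theory with strict univalent universes and is also a closed symmetric monoidal model category for the external smash product. Passage to the base space is a strictly idempotent, self-adjoint functor on it. This provides the strict structure that has been missing from the intended semantics of linear homotopy type theory. The same holds for families of objects in any stable presentably symmetric monoidal \io-category.

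The underlying category is a topos of sheaves on which Day convolution respects monomorphisms. Its universes are obtained by Shulman's method of treating fibrancy as a structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{parametrized spectrum} is a space together with a family of spectra indexed by it. If the space is allowed to vary, these objects form an \io-category $T\Sp$ containing both spaces and spectra, and Biedermann, Joyal and Rezk observed that it is an \io-topos (see~\cite{joyal,hoyois}). Shulman~\cite{shulman} proved that every \io-topos is presented by a model category interpreting homotopy type theory with strict univalent universes. So one can reason about spectra in type theory, treating them as types of a special kind.

This language does not see the smash product, which is a second monoidal structure on $T\Sp$. \emph{Linear homotopy type theory} was designed to add it. Riley, Finster and Licata~\cite{rfl} introduced a modality $\natural$, which replaces a family of spectra by the zero family over the same space. Riley~\cite{riley} then added tensor types, a unit type and linear function types. As in the logic of bunched implications~\cite{op}, contexts in his theory are assembled using both the cartesian product and the tensor product. The theory has been proposed as a language for stable homotopy theory and, with $H\mathbb{C}$-modules in place of spectra, for quantum information~\cite{ss:monad}.

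Its intended semantics, however, poses a coherence problem that was left open in~\cite{riley}. The new rules hold strictly, so we need a \emph{single} 1-category in which
\begin{itemize}
\item the fibrations model homotopy type theory with univalent universes;
\item the external smash product is a closed symmetric monoidal structure, and is homotopically correct on every context; and
\item $\natural X$ is a natural retract of $X$, compatibly with the other two structures.
\end{itemize}
Parts of this are known separately. The models of~\cite{shulman} have the first property, but they use injective model structures, for which Day convolution is not in general a Quillen bifunctor. Nikolaus and Sagave~\cite{ns} presented every presentably symmetric monoidal \io-category by a symmetric monoidal model category, and Sagave and Schwede~\cite{sasch} arranged for the tensor product to preserve all weak equivalences. There are also several model categories designed for parametrized spectra~\cite{ms,bm,hss}, the last of them symmetric monoidal, and Sati and Schreiber~\cite{ss:ent} built one for local systems of chain complexes with linear type theory in view. None of these constructions supplies univalent universes. As far as we know, no presentation with even the first two properties has been given.

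Our purpose is to construct a presentation with all three, which we call a \emph{linear model topos}. We do this for $T\Sp$, and more generally for the \io-topos $T\cC$ of families in any stable presentably symmetric monoidal \io-category $\cC$ (Theorem~\ref{thm:main}).

\begin{rmk}\label{rmk:scope}
Our results are about model categories. In \S\ref{sec:formers} we show that a linear model topos has the operations corresponding to the new type formers, that they are stable under substitution, and that they preserve small fibrations. We do not carry out the further step of translating the formal syntax of~\cite{riley} into these operations. We work in ZFC, and need inaccessible cardinals only to make universes closed under type formers.
\end{rmk}

\subsection{Overview}

The first difficulty is that the cofibrations will be all the monomorphisms, so the tensor product must satisfy the pushout-product axiom for all of them. We achieve this by changing the underlying 1-topos. Spectra can be modeled by functors on finite pointed simplicial sets, with Day convolution as smash product~\cite{lydakis:sf}. We keep only the functors that preserve monomorphisms and intersections. These form a topos, and each of their elements has a least support. The resulting cell structure controls Day convolution. This use of supports is familiar from the Schanuel topos and from~\cite{sasch}, and the cell argument is modeled on Lydakis's for $\Gamma$-spaces~\cite{lydakis:gamma}.

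The cells have stabilizers, so we define weak equivalences using fixed points, as in equivariant homotopy theory. This gives a model structure that is monoidal for both products. To obtain universes we use the central idea of~\cite{shulman}. There, the injective fibrations are described by the existence of a retraction of a cobar construction. The \emph{choice} of a retraction is then recorded as structure, because chosen retractions can be glued along arbitrary colimits of the base. Our fibrations are also defined by lifting against maps with non-projective codomains, and we treat them in the same way, with partial map classifiers in place of the cobar construction.

The second difficulty is that $T\Sp$ is reached from this model structure by a localization that we cannot expect to be left exact. We show that it is locally cartesian and preserves finite products. We then extend the localization theorem of~\cite{shulman} to locally cartesian localizations, again by turning a property of fibrations into a structure. Finally, the cobar construction itself lets us pass from spectra to other stable \io-categories.

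\subsection{Outline}

In \S\ref{sec:lmt} we recall what we need from~\cite{shulman} and define linear model toposes, and in \S\ref{sec:formers} we derive the linear type formers. The underlying topos is constructed in \S\ref{sec:supp} and given a model structure in \S\ref{sec:orbit}. In \S\ref{sec:loc} we prove the localization theorem, which we apply to spectra in \S\ref{sec:spectra}. General stable \io-categories are treated in \S\ref{sec:stable}. We assume familiarity with model categories~\cite{hovey,hirschhorn} and \io-categories~\cite{htt,ha}.

\section{Linear model toposes}\label{sec:lmt}

We begin with some definitions from~\cite[\S\S3, 5, 6]{shulman}. A \textbf{notion of fibred structure} $\F$ on a Grothendieck topos assigns to each morphism a set of \emph{$\F$-structures}, which can be pulled back functorially along pullback squares. It is \textbf{locally representable} if, for each $X\to Y$, the structures on its pullbacks are classified by an object over $Y$. By~\cite[Proposition 3.18]{shulman}, this is equivalent to the following gluing condition: whenever $Y=\colim Y_i$, each compatible family of structures on the pullbacks to the $Y_i$ is induced by a unique structure on $X\to Y$. We call $\F$ \textbf{relatively acyclic} if, whenever a morphism admits a structure, every structure on its pullback along a monomorphism extends to it.

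A \textbf{type-theoretic model topos} is a Grothendieck topos with a right proper, simplicial, combinatorial model structure such that the cofibrations are the monomorphisms, the pullback functors preserve simplicial copowers, and the fibrations are the morphisms admitting an $\F$-structure for some locally representable and relatively acyclic $\F$. We say that a morphism is \textbf{$\kappa$-small} if its pullbacks to $\kappa$-presentable objects have $\kappa$-presentable domains.

\begin{thm}[{\cite[Theorems 5.22, 6.3, 8.27 and 10.5]{shulman}}]\label{thm:shu}
Let $\E$ be a type-theoretic model topos.
\begin{enumerate}
\item\label{shu1} $\E$ presents an \io-topos and interprets Martin-L\"of type theory with higher inductive types. For arbitrarily large regular $\kappa$, including all large enough inaccessibles, there is a univalent fibration over a fibrant object $U_\kappa$ whose pullbacks are the $\kappa$-small fibrations. For large enough inaccessible $\kappa$ these are closed under $\Sigma$-, $\Pi$- and identity types.
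\item\label{shu2} Let $M$ be a simplicial monad on $\E$ with a simplicial right adjoint, such that $Y\amalg_X MX\to MY$ is an (acyclic) cofibration whenever $X\to Y$ is. Then the $M$-algebras form a type-theoretic model topos, with weak equivalences and cofibrations created in $\E$.
\item\label{shu3} A left exact left Bousfield localization of $\E$ at a set of maps is a type-theoretic model topos.
\end{enumerate}
\end{thm}

For a simplicial set $B$, let $cB=B\cdot 1$ be the corresponding constant object of $\E$.

\begin{defn}\label{defn:lmt}
A \textbf{linear model topos} is a type-theoretic model topos $\E$ with a closed symmetric monoidal structure $(\otimes,I)$, preserving simplicial copowers in each variable, such that:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Both $\otimes$ and $\times$ satisfy the pushout-product axiom.
\item\label{L2} The functor $c$ is fully faithful and has a two-sided adjoint $b:\E\to\sSet$, the \textbf{base}, which preserves weak equivalences. Writing $\natural=cb$, the counit and unit $\natural X\to X\to\natural X$ compose to the identity.
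\item\label{L3} The functor $b$ is strong symmetric monoidal, with values in $(\sSet,\times)$. For any $X$, $Y$ and $B\to bX$, the canonical maps
\[ X\otimes 1\to\natural X
\qquad\text{and}\qquad
(X\times_{\natural X}cB)\otimes Y\to (X\otimes Y)\times_{\natural X}cB \]
are isomorphisms.
\end{enumerate}
\end{defn}

Both $b$ and $c$ preserve monomorphisms and weak equivalences, so each is both left and right Quillen.

We write $\cS$ for the \io-category of spaces. If $\cC$ is stable and presentable, $T\cC$ denotes the \io-category of pairs $(B,E)$ with $B\in\cS$ and $E:B\to\cC$. This is the free cocompletion of $\cC$ under colimits indexed by spaces. If $\cC$ is presentably symmetric monoidal, then by~\cite[Proposition 4.8.1.10]{ha} there is a unique symmetric monoidal structure on $T\cC$ that extends the one on $\cC$ and preserves such colimits in each variable. It is the \textbf{external tensor product}, sending $(B,E)$ and $(B',E')$ to the family $E_x\otimes E'_{x'}$ over $B\times B'$, and it preserves all colimits in each variable. We say that a linear model topos \textbf{presents $T\cC$} if its underlying symmetric monoidal \io-category is $T\cC$ and $b$ induces the functor $(B,E)\mapsto B$.

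\section{Linear type formers}\label{sec:formers}

Let $\E$ be a linear model topos. Contexts are objects of $\E$ and types are fibrations. The linear type formers take as input types that depend only on the base of their context $\Gamma$, that is, fibrations over $\natural\Gamma$. The following lemma says that $\natural$ acts on types, and that such a type is itself a family over its own base.

\begin{lem}\label{lem:natural}
If $A\to cB$ is a fibration, then so are $\natural A\to cB$ and $A\to\natural A$.
\end{lem}
\begin{proof}
The first holds because $\natural$ is right Quillen. For the second, let $S\to S'$ be an acyclic cofibration. Since $\natural$ is self-adjoint, a lifting problem of $S\to S'$ against $A\to\natural A$ amounts to one of $S\amalg_{\natural S}\natural S'\to S'$ against $A\to cB$. This map is the inclusion of a union of two subobjects with intersection $\natural S$, and it is acyclic by 2-out-of-3.
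\end{proof}

For $X$ and $Y$ over $cB$, define $X\otimes_BY$ to be the pullback of $X\otimes Y\to c(B\times B)$ along the diagonal. By~\ref{L3} this commutes with pullback along maps $B'\to B$. Moreover, for $X$ over $cB'$ we have $X\otimes_{B'}(Y\times_{cB}cB')\cong X\otimes_BY$. In each variable $\otimes_B$ preserves colimits, monomorphisms and copowers, hence also simplicial homotopy equivalences over $cB$. The same is true of the fiber product $\times_B$ over $cB$.

Neither product is homotopy invariant in general, so we need a criterion. Let $B$ be a Kan complex and $P=B^{\Delta[1]}$, with endpoint maps $s,t:P\to B$ and inclusion of constant paths $r:B\to P$. Call $Z\to cB$ \textbf{transportable} if there is a simplicial homotopy equivalence $s^*Z\to t^*Z$ over $cP$ whose pullback along $r$ is the identity.

\begin{lem}\label{lem:transport}
Let $B$ be a Kan complex, and let $\boxtimes$ be either $\otimes$ or $\times$.
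\begin{enumerate}
\item Fibrations over $cB$ are transportable. If $Z$ and $Z'$ are transportable, so is $Z\otimes_BZ'$.
\item If $X\to X'$ and $Z\to Z'$ are weak equivalences over $cB$, with $Z$ and $Z'$ transportable, then $X\boxtimes_BZ\to X'\boxtimes_BZ'$ is a weak equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
If $Z$ is a fibration, lifting against the acyclic cofibration
\[ (s^*Z\times\{0\})\cup(Z\times\Delta[1])\to s^*Z\times\Delta[1] \]
gives a map $s^*Z\to t^*Z$ that is the identity over constant paths. By right properness and 2-out-of-3 it is a weak equivalence. As a map between fibrations over $cP$, it is then a homotopy equivalence. Tensoring two such maps over $P$ proves the rest of (i).

For (ii), regard $s^*Z$ and $t^*Z$ as objects over $cB$ by way of $t$. The map $r$ is a homotopy equivalence over $B$, hence so is $Z\to t^*Z$, and by transportability so is $Z\to s^*Z$. Thus we have a homotopy equivalence
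\[ X\boxtimes_BZ\longrightarrow X\boxtimes_Bs^*Z\cong (X\boxtimes Z)\times_{c(B\times B)}cP, \]
natural in $X$ and $Z$. The right-hand side preserves weak equivalences in both variables, by~\ref{L1} and because $cP\to c(B\times B)$ is a fibration.
\end{proof}

\begin{thm}\label{thm:formers}
Let $B$ be any simplicial set, and let $A$ and $A'$ be fibrations over $cB$.
\begin{enumerate}
\item\label{f1} For any $\Gamma$ over $cB$, the functor $-\otimes_BA:\E/\Gamma\to\E/(\Gamma\otimes_BA)$ is left Quillen. Its right adjoint $A\multimap-$ commutes with pullback along every $\Delta\to\Gamma$.
\item\label{f2} Each of the maps $A\otimes_BA'\to cB$ and $I\to1$ factors as an acyclic cofibration followed by a fibration, in such a way that every pullback of the factorization is again of this form.
\item\label{f3} Let $\kappa$ be a large enough inaccessible, and let $A$, $A'$ and a fibration $C\to\Gamma\otimes_BA$ be $\kappa$-small. Then $\natural A$ and $A\multimap C$ are $\kappa$-small, and the fibrations in~\ref{f2} can be chosen $\kappa$-small.
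\end{enumerate}
\end{thm}
\begin{proof}
Choose an anodyne map from $B$ to a Kan complex. Since universes are fibrant, $A$ and $A'$ extend along it, and remain $\kappa$-small if they were. So we may assume that $B$ is a Kan complex.

The functor in~\ref{f1} preserves colimits and monomorphisms, and by Lemma~\ref{lem:transport} it preserves weak equivalences. These functors commute with composition along $\Delta\to\Gamma$, so their right adjoints commute with pullback.

For~\ref{f2}, put $Z=A\otimes_BA'$ and take any factorization $Z\to R\to cB$. Both $Z$ and $R$ are transportable, so the monomorphism $\Gamma\times_BZ\to\Gamma\times_BR$ is acyclic for every $\Gamma$. The case of $I$ follows from~\ref{L1}.

For~\ref{f3}, take $\kappa$ so large that the $\kappa$-presentable objects include $I$ and are closed under finite limits, $\natural$, $\otimes$ and fibrant replacement. We may also assume that there are fewer than $\kappa$ maps between any two of them, and that an object is $\kappa$-presentable if it receives fewer than $\kappa$ maps from each member of a fixed small dense subcategory. If $\Delta\to cB$ has $\kappa$-presentable domain, it factors through $\natural\Delta$, so $\Delta\times_B\natural A$, $\Delta\times_BZ$ and $\Delta\otimes_BA$ are $\kappa$-presentable. Thus $\natural A$ and $Z$ are $\kappa$-small. For $\Delta$ over $\Gamma$, the lifts of $\Delta$ to $A\multimap C$ are the sections of $C$ over $\Delta\otimes_BA$. There are fewer than $\kappa$ of these, so $A\multimap C$ is $\kappa$-small.

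Finally, classify $R$ by a map $cB\to U_\lambda$ with $\lambda\ge\kappa$. By univalence, $U_\kappa\to U_\lambda$ is a monomorphism in the \io-topos presented by $\E$. The fiber of $R$ over each vertex of $B$ is a fibrant replacement of the fiber of $Z$, so it is equivalent to a $\kappa$-presentable fibrant object. Since the vertices cover $cB$, the classifying map factors through $U_\kappa$ up to homotopy. We obtain a weak equivalence $Z\to R'$ to a $\kappa$-small fibration over $cB$. Factoring it through its partial map classifier (recalled in \S\ref{sec:orbit}) makes it a cofibration and preserves $\kappa$-smallness.
\end{proof}

In type-theoretic terms, \ref{f1} gives dependent linear function types with judgmental $\beta$- and $\eta$-rules. Part~\ref{f2} gives tensor and unit types that are weakly stable in the sense of~\cite{lw}. Their eliminators are diagonal fillers, and so satisfy a judgmental $\beta$-rule. Dependent tensor types, in which $A'$ is a fibration over $\natural A$, are obtained by applying~\ref{f2} over $bA$ and using Lemma~\ref{lem:natural}.

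\section{Supported functors}\label{sec:supp}

Let $\K$ be a skeleton of the category of finite pointed simplicial sets, with zero object $0$. The \textbf{rank} of $K\in\K$ is its number of nondegenerate simplices other than the basepoint. Each $K$ has finitely many subobjects, quotients and automorphisms, and its proper subobjects have smaller rank.

\begin{defn}
A functor $X:\K\to\Set$ is \textbf{supported} if it preserves monomorphisms and intersections of pairs of subobjects. The \textbf{support} of $x\in X(L)$ is then the least $K\subseteq L$ with $x\in X(K)$. We write $\T$ for the category of supported functors.
\end{defn}

\begin{lem}\label{lem:topos}
$\T$ is a Grothendieck topos.
\end{lem}
\begin{proof}
Monomorphisms in $\K$ are stable under pushout and composition, so they form a pretopology of singleton covers on $\K\op$. A functor $X$ is a sheaf just when
\[ X(K)\to X(L)\rightrightarrows X(L\amalg_KL) \]
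is an equalizer for all $K\subseteq L$. Supported functors are sheaves, since $K$ is the intersection of the two copies of $L$. Conversely, a sheaf $X$ preserves monomorphisms. Suppose $x\in X(L)$ lies in $X(K)$ and in $X(K')$. Its two images in $X(L\amalg_{K'}L)$ agree, and $K\amalg_{K\cap K'}K\to L\amalg_{K'}L$ is a monomorphism. So its two images in $X(K\amalg_{K\cap K'}K)$ agree, and $x\in X(K\cap K')$.
\end{proof}

Limits in $\T$ are computed objectwise, and so are the colimits that matter for homotopy theory.

\begin{lem}\label{lem:colim}
A subfunctor $X$ of a supported functor $Y$ is supported if and only if $X(L)\cap Y(K)=X(K)$ for all $K\subseteq L$. Coproducts, filtered colimits, and pushouts along monomorphisms in $\T$ are computed objectwise.
\end{lem}
\begin{proof}
The first statement follows from the equalizer condition above, which is also preserved by objectwise coproducts and filtered colimits. If $X\subseteq Y$ are both supported, the first statement shows that the complement $Y\setminus X$ is functorial for monomorphisms and preserves intersections. The objectwise pushout along a map $X\to Z$ is $Z\amalg(Y\setminus X)$ as a functor on monomorphisms, so it is supported.
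\end{proof}

Write $yK=\K(K,-)$, and let $\partial K\subseteq yK$ consist of the maps that are not injective. If a finite group $H$ acts on $K$, the objectwise quotients $\partial K/H\subseteq yK/H$ are supported, the support of a map being its image. We call the objects $yK/H$ \textbf{orbits}, and write $\Orb\subseteq\T$ for the essentially small full subcategory that they span. Since
\[ \Hom(yK/H,X)=X(K)^H, \]
the functors represented by orbits preserve the colimits listed in Lemma~\ref{lem:colim}.

Now let $\E_0=\Fun(\Delta\op,\T)$. For a map $u:S\to S'$ of simplicial sets with an action of $G=\Aut(K)$, define
\[ \langle K,u\rangle:\ (\partial K\times_GS')\amalg_{\partial K\times_GS}(yK\times_GS)\longrightarrow yK\times_GS'. \]
If $u$ is a monomorphism, so is $\langle K,u\rangle$. The next result is a version of the skeletal filtration for generalized Reedy categories~\cite{bmo}.

\begin{prop}\label{prop:skel}
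Let $f:X\to Y$ be a monomorphism in $\E_0$. Let $L_KY\subseteq Y(K)$ consist of the elements whose support is not all of $K$, and let $u_K$ be the inclusion $X(K)\cup L_KY\to Y(K)$.
\begin{enumerate}
\item $f$ is a countable composite of pushouts of coproducts of the maps $\langle K,u_K\rangle$.
\item If $X(K)^H\to Y(K)^H$ is a weak equivalence for all $K$ and $H$, then so is $u_K^H$ for all $K$ and $H\le\Aut(K)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y^n\subseteq Y$ consist of $X$ and all elements whose support has rank at most $n$. This is a supported subfunctor, with $Y^{-1}=X$ and $\bigcup_nY^n=Y$. If $K$ has rank $n$, the action map $yK\times_GY(K)\to Y$ lands in $Y^n$ and carries the domain of $\langle K,u_K\rangle$ into $Y^{n-1}$. At $L\in\K$, the complement of this domain consists of the classes of pairs $(i,z)$, where $i:K\to L$ is injective and $z\in Y(K)\setminus X(K)$ has support $K$. These correspond bijectively to the elements of $Y^n(L)\setminus Y^{n-1}(L)$ with support isomorphic to $K$. By Lemma~\ref{lem:colim}, this proves (i).

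For (ii), an element fixed by $H$ has an $H$-invariant support. So $(L_KY)^H$ is the finite union of the $Y(K')^H$, for $K'$ a proper $H$-invariant subobject of $K$. This family is closed under intersections, and the same holds for $X$. By the gluing lemma and induction, $(L_KX)^H\to(L_KY)^H$ is a weak equivalence. Since $X(K)\cap L_KY=L_KX$, so is its pushout $X(K)^H\to(X(K)\cup L_KY)^H$, and we conclude by 2-out-of-3.
\end{proof}

In particular, every monomorphism in $\T$ is a cell complex built from the maps $\partial K/H\to yK/H$.

We turn to the tensor product. The smash product of $\K$ induces a Day convolution on $\Fun(\K,\Set)$, with internal hom $[yK,Y]=Y(K\wedge-)$. Since $K\wedge-$ preserves monomorphisms and intersections, $[yK,Y]$ is supported if $Y$ is. Taking limits, so is $[X,Y]$ for any $X$. By Day's reflection theorem~\cite{day}, $\T$ is therefore closed symmetric monoidal, with unit $I=yS^0$ and $yK\otimes yL=y(K\wedge L)$. Passing to quotients, we find that orbits are closed under both products:
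\begin{equation}\label{eq:orbits}
\begin{aligned}
yK/H\otimes yL/H'&\cong y(K\wedge L)/(H\times H'),\\
yK/H\times yL/H'&\cong y(K\vee L)/(H\times H').
\end{aligned}
\end{equation}

\begin{prop}\label{prop:mono}
The pushout-product for $\otimes$ of two monomorphisms in $\T$ is a monomorphism.
\end{prop}
\begin{proof}
It suffices to consider two cells $\partial K/H\to yK/H$ and $\partial L/H'\to yL/H'$. Suppose first that the groups are trivial. The quotients $K'$ of $K$ form a finite lattice with top element $K$, and $\partial K=\colim_{K'\neq K}yK'$. So the domain of the pushout-product is
\[ \colim_{(K',L')\neq(K,L)}y(K'\wedge L'), \]
and each term is a subfunctor of $y(K\wedge L)$.

A map $g$ out of $K\wedge L$ factors through $K'\wedge L'$ just when it respects the congruence defining $K'$ in its first variable and the one defining $L'$ in its second. Thus there is a least pair $(K',L')$ through which $g$ factors. It follows that the objectwise colimit has at most one element over $g$, so that it is a subfunctor of $y(K\wedge L)$. Whether $g$ lies in this subfunctor is unaffected by composing $g$ with an injection. By Lemma~\ref{lem:colim} the subfunctor is supported, so it is also the colimit in $\T$.

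In general we divide this inclusion by $H\times H'$. The objectwise quotient is again an inclusion of supported functors.
\end{proof}

We extend $\otimes$ to $\E_0$ degreewise, and define $bX=X(0)$.

\begin{lem}\label{lem:base}
$\E_0$ satisfies~\ref{L3}, and all of~\ref{L2} apart from the reference to weak equivalences.
\end{lem}
\begin{proof}
Constant functors are supported. Since $0$ is both initial and terminal, evaluation at $0$ is adjoint on both sides to $c$, and $X(0)\to X(K)\to X(0)$ is the identity. In particular $b$ preserves colimits. We have $b(yK)=1$ and $yK\otimes1=y(K\wedge0)=1$, so by cocontinuity $b$ is strong symmetric monoidal and $X\otimes1\cong\natural X$. Finally, in each simplicial degree $X$ is the coproduct of its fibers $X_x$ over the points $x\in bX$. Thus $X\otimes Y=\coprod_{x,x'}X_x\otimes Y_{x'}$, where each summand has a one-point base. This gives the last isomorphism in~\ref{L3}.
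\end{proof}

\section{The orbit model structure}\label{sec:orbit}

Call a map in $\E_0$ an \textbf{orbit equivalence} if $\Hom(O,-)$ takes it to a weak equivalence of simplicial sets for each $O\in\Orb$. Model structures detected by orbits go back to Dwyer and Kan~\cite{dk}. What is special here is that every monomorphism is a cofibration. We write $m\pp u$ for the pushout-product of a map $m$ in $\T$ with a map $u$ of simplicial sets.

\begin{prop}\label{prop:model}
There is a proper, simplicial, combinatorial model structure on $\E_0$ whose cofibrations are the monomorphisms and whose weak equivalences are the orbit equivalences. It has the following properties.
\begin{enumerate}
\item\label{m1} The fibrations are the maps with right lifting against $m\pp u$ for every monomorphism $m$ in $\T$ and horn inclusion $u$.
\item\label{m2} It satisfies~\ref{L1}.
\item\label{m3} Its underlying symmetric monoidal \io-category is $\Psh(\Orb)$, with Day convolution.
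\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal I$ and $\mathcal J$ be the sets of maps $(\partial K/H\to yK/H)\pp u$, where $u$ is a boundary inclusion or a horn inclusion respectively. For a finite group $G$, every monomorphism of $G$-simplicial sets is built from cells $G/H\times(\partial\Delta[n]\to\Delta[n])$. Those that are weak equivalences on all fixed points are retracts of complexes built from cells $G/H\times(\Lambda^k[n]\to\Delta[n])$; see~\cite{stephan}. By Proposition~\ref{prop:skel}, $\mathcal I$ therefore generates the monomorphisms, and the saturation of $\mathcal J$ contains every monic orbit equivalence.

Conversely, $\Hom(O,-)$ takes $m\pp u$ to the pushout-product of an injection of sets with $u$. It also preserves pushouts along monomorphisms and transfinite composites. So $m\pp u$ is an orbit equivalence when $u$ is anodyne, and the saturation of $\mathcal J$ is exactly the class of monic orbit equivalences. A map with right lifting against all monomorphisms is sent by $\Hom(O,-)$ to an acyclic Kan fibration. Hence the model structure exists by~\cite[Theorem 2.1.19]{hovey}, and~\ref{m1} holds. It is right proper because each $\Hom(O,-)$ preserves pullbacks and fibrations.

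The pushout-product for $\otimes$ of $m\pp u$ and $m'\pp u'$ is $m''\pp u''$, where $m''$ is that of $m$ and $m'$, and $u''$ is that of $u$ and $u'$. So Proposition~\ref{prop:mono} gives the pushout-product axiom for $\otimes$. The same argument applies to $\times$ and to the simplicial copower.

The nerve functor from $\E_0$ to simplicial presheaves on $\Orb$ is right Quillen for the projective model structure, and creates weak equivalences. It sends orbits to representables and preserves the colimits used to build cell complexes from the maps $O\times(\partial\Delta[n]\to\Delta[n])$. So the unit of the adjunction is invertible on projective cell complexes, and we have a Quillen equivalence. The induced tensor product on $\Psh(\Orb)$ preserves colimits in each variable and makes the Yoneda embedding symmetric monoidal. Thus it is Day convolution~\cite[Corollary 4.8.1.12]{ha}.
\end{proof}

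Orbits are not projective in $\T$, so the lifting property in~\ref{m1} does not obviously descend along covers of the base. We therefore express it as the existence of a retraction. For $h:A\to B$ in $\T$, let
\[ A\xrightarrow{\ \lambda_h\ }Ph\longrightarrow B \]
be its \textbf{partial map classifier} over $B$. Thus a lift of $Z\to B$ to $Ph$ is a subobject of $Z$ together with a lift of that subobject to $A$. The map $\lambda_h$ is monic, $Ph\to B$ has right lifting against all monomorphisms, and the factorization is stable under pullback. Hence $h$ has right lifting against all monomorphisms just when $\lambda_h$ has a retraction over $B$. This description is standard in the semantics of cubical type theory; see for instance~\cite{gs}.

\begin{thm}\label{thm:E0}
$\E_0$ is a type-theoretic model topos.
\end{thm}
\begin{proof}
Copowers are products with constant objects, so they are preserved by pullback. It remains to find $\F$.

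Define a \emph{$P$-structure} on a map $h$ of $\T$ to be a retraction of $\lambda_h$ over its codomain. Since the factorization is stable under pullback, this is a notion of fibred structure. It is locally representable, by the object of retractions formed in the slice over $B$~\cite[Example 3.14]{shulman}. To see that it is relatively acyclic, let $h$ admit a $P$-structure and let $h':A'\to B'$ be its pullback to a subobject of $B$. A $P$-structure on $h'$ and the identity of $A$ agree on $Ph'\cap A=A'$. So they define a map from the subobject $Ph'\cup A$ of $Ph$ to $A$. This extends to $Ph$, because $h$ has right lifting against monomorphisms.

For $p:X\to Y$ in $\E_0$ and a horn $\Lambda\subseteq\Delta[n]$, consider the map
\[ h_\Lambda(p):X_n\longrightarrow X^\Lambda\times_{Y^\Lambda}Y_n \]
in $\T$, where $X^\Lambda$ is the object of $\Lambda$-shaped horns in $X$. Define an $\F$-structure on $p$ to be a $P$-structure on each $h_\Lambda(p)$. By Proposition~\ref{prop:model}\ref{m1}, $p$ admits an $\F$-structure just when it is a fibration.

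If $p'$ is the pullback of $p$ along $Y'\to Y$, then $h_\Lambda(p')$ is the pullback of $h_\Lambda(p)$ along $Y'_n\to Y_n$. So $\F$ is a notion of fibred structure. The functor $Y\mapsto Y_n$ preserves monomorphisms and colimits, and both are stable under pullback in $\T$. Thus $\F$ inherits relative acyclicity and the gluing condition from $P$-structures.
\end{proof}

\section{Locally cartesian localizations}\label{sec:loc}

In this section $\E$ is any type-theoretic model topos presenting a presheaf \io-topos $\cH$. Let $\Lambda$ be an accessible localization of $\cH$ onto a full subcategory $\cX$. We assume that $\cX$ is an \io-topos, and that $\Lambda$ is \textbf{locally cartesian}: the canonical map
\[ \Lambda(Y\times_BA)\to\Lambda Y\times_BA \]
is an equivalence for every $A\to B$ in $\cX$ and $Y\to B$ in $\cH$. Such localizations were studied by Gepner and Kock~\cite{gk}, and the connection with right properness in Lemma~\ref{lem:locfib} is due to them and to Cisinski. Call a map $X\to Y$ in $\cH$ \textbf{$\Lambda$-cartesian} if $X\to Y\times_{\Lambda Y}\Lambda X$ is an equivalence.

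\begin{lem}\label{lem:cart}
\leavevmode
\begin{enumerate}
\item The $\Lambda$-cartesian maps are exactly the pullbacks of maps in $\cX$, and $\Lambda$ preserves their pullbacks.
\item If $Y=\colim Y_i$, and the pullback of $X\to Y$ to each $Y_i$ is $\Lambda$-cartesian, then so is $X\to Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate from the definitions. For (ii), write $X_i$ for the pullbacks. By (i), the maps $\Lambda X_i\to\Lambda Y_i$ form a cartesian transformation in $\cX$. Descent in $\cX$ gives $\Lambda X_i\simeq\Lambda Y_i\times_{\Lambda Y}\Lambda X$, and hence $X_i\simeq Y_i\times_{\Lambda Y}\Lambda X$. Now take the colimit in $\cH$.
\end{proof}

Let $\E_\Lambda$ be the left Bousfield localization of $\E$ corresponding to $\Lambda$. It is simplicial and combinatorial.

\begin{lem}\label{lem:locfib}
The fibrations of $\E_\Lambda$ are the $\Lambda$-cartesian fibrations of $\E$. Moreover, $\E_\Lambda$ is right proper.
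\end{lem}
\begin{proof}
Given a fibration $p:X\to Y$ of $\E$, choose a fibration $\widehat X\to\widehat Y$ between fibrant objects of $\E_\Lambda$ that replaces it. Then $Y\times_{\widehat Y}\widehat X\to Y$ is a fibration of $\E_\Lambda$. The map $e:X\to Y\times_{\widehat Y}\widehat X$ is inverted by $\Lambda$, and is a weak equivalence in $\E$ just when $p$ is $\Lambda$-cartesian. If $p$ is a fibration of $\E_\Lambda$, then $e$ is a weak equivalence between fibrant and cofibrant objects of $\E_\Lambda/Y$, hence a simplicial homotopy equivalence. Conversely, if $e$ is a weak equivalence in $\E$, then $p$ is a fibration of $\E_\Lambda$ by~\cite[Proposition 3.3.15]{hirschhorn}. Right properness now follows from Lemma~\ref{lem:cart}(i).
\end{proof}

To turn the $\Lambda$-cartesian condition into a structure, we restate it using only two fixed maps. Choose a regular cardinal $\kappa$ such that $\cX\subseteq\cH$ is closed under $\kappa$-filtered colimits and the $\kappa$-compact objects of $\cH$ are closed under pullbacks. We also require these objects to include the domains of a set of generating acyclic cofibrations for $\E_\Lambda$. Letting $O$ range over representables, define
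\begin{itemize}
\item $\widetilde U\to U$ to be the coproduct of all maps $A\to O$ with $A$ $\kappa$-compact, and
\item $\widetilde V\to V$ to be the coproduct of all maps $O\times_{\Lambda O}Z\to O$ with $Z\in\cX/\Lambda O$ $\kappa$-compact.
\end{itemize}
Here we take one map from each equivalence class. A map from a representable to a coproduct factors through a summand. So the pullbacks of $\widetilde U$ to $O$ are exactly the $\kappa$-compact objects over $O$, and those of $\widetilde V$ are $\Lambda$-cartesian.

\begin{lem}\label{lem:star}
A map $X\to Y$ is $\Lambda$-cartesian if and only if, for every $O\to Y$ with $O$ representable, every map over $O$ from a pullback of $\widetilde U$ to $X_O=O\times_YX$ factors through a pullback of $\widetilde V$.
\end{lem}
\begin{proof}
If $X\to Y$ is $\Lambda$-cartesian, write $\Lambda X_O$ as a $\kappa$-filtered colimit of $\kappa$-compact objects $Z_i$ of $\cX/\Lambda O$. Then $X_O\simeq\colim(O\times_{\Lambda O}Z_i)$ in $\cH$, and any map from a $\kappa$-compact object factors through some stage.

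Conversely, assume the condition, and present $X_O\to O$ by a fibration $p$ between fibrant objects of $\E$. Consider a lifting problem of a generating acyclic cofibration $S\to S'$ of $\E_\Lambda$ against $p$. Since $S$ is $\kappa$-compact, the map $S\to X_O$ factors in $\cH/O$ through a $\Lambda$-cartesian map $Z\to O$. The latter is right orthogonal to all maps inverted by $\Lambda$, so our problem has a solution in $\cH$. As $p$ is a fibration in the simplicial model category $\E$, it then has a strict solution. Thus $p$ is a fibration of $\E_\Lambda$, and is $\Lambda$-cartesian by Lemma~\ref{lem:locfib}. Since $Y$ is a colimit of representables, Lemma~\ref{lem:cart}(ii) completes the proof.
\end{proof}

The proof of the next theorem follows the pattern of~\cite[Proposition 9.6]{shulman}, with a different predicate.

\begin{thm}\label{thm:lcloc}
$\E_\Lambda$ is a type-theoretic model topos.
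\end{thm}
\begin{proof}
By Lemma~\ref{lem:locfib} it only remains to find a notion of fibred structure. Present $\widetilde U\to U$, $\widetilde V\to V$ and the subobject classifier of $\cH$ by fibrations between fibrant objects of $\E$, and call the base of the last one $\Omega$. For $X\to Y$, define an object of $\E/Y$ by
\[ \Loc(X)=\prod_{u:U}\ \prod_{f:\widetilde U_u\to X}\
\Big\|\sum_{v:V}\ \sum_{g:\widetilde U_u\to\widetilde V_v}\ \sum_{h:\widetilde V_v\to X}(h\circ g=f)\Big\|. \]
Here $\sum$ and $\prod$ are the strict adjoints of pullback, $=$ is formed using fiberwise powers by $\Delta[1]$, and $\|Z\|$ stands for $\prod_{Q:\Omega}((Z\to Q)\to Q)$. Thus $\Loc(X)$ is defined for every map $X\to Y$, and commutes with pullback up to coherent isomorphism.

If $X\to Y$ is a fibration, so is $\Loc(X)\to Y$. It presents the corresponding construction in $\cH$, which is a monomorphism. Images in $\cH$ are computed objectwise, so this monomorphism is an equivalence exactly when the condition of Lemma~\ref{lem:star} holds. Consequently $\Loc(X)\to Y$ has a section just when $X\to Y$ is a fibration of $\E_\Lambda$, and in that case it is an acyclic fibration.

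Let $\F$ be the given notion of fibred structure on $\E$. Define an $\F_\Lambda$-structure on $X\to Y$ to be an $\F$-structure together with a section of $\Loc(X)\to Y$. The maps admitting one are the fibrations of $\E_\Lambda$. Sections are classified by $\Loc(X)$ itself, so $\F_\Lambda$ is locally representable. It is relatively acyclic because $\F$ is, and because sections of an acyclic fibration extend along monomorphisms.
\end{proof}

\section{Parametrized spectra}\label{sec:spectra}

We now construct a localization $\Psh(\Orb)\to T\Sp$. It starts by sending an orbit to its fixed points. The natural isomorphism
\[ \Hom(yK/H,\,yL)\cong\K(L,K)^H\cong\K(L,K^H) \]
shows that $y:\K\op\to\Orb$ has a left adjoint. We regard it as a functor $\Phi:\Orb\op\to\K$, with $\Phi(yK/H)=K^H$.

\begin{lem}\label{lem:phi}
$\Phi$ is strong symmetric monoidal and takes finite products of orbits to wedges. For each orbit $O$, the induced functor $O/\Orb\op\to\Phi O/\K$ has a fully faithful adjoint.
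\end{lem}
\begin{proof}
Since $y$ is strong symmetric monoidal, its adjoint has canonical comparison maps. By~\eqref{eq:orbits} they are the maps $K^H\wedge L^{H'}\to(K\wedge L)^{H\times H'}$, which are isomorphisms. Similarly $K^H\vee L^{H'}\cong(K\vee L)^{H\times H'}$.

Now let $O=yK/H$, and let $K^H\to L$ be a map in $\K$. Computing objectwise, we find
\[ O\times_{y\Phi O}yL\cong y(K\amalg_{K^H}L)/H, \]
where $H$ acts trivially on $L$. This is an orbit, so pullback along $O\to y\Phi O$ is right adjoint to $\Phi:\Orb/O\to(\Phi O/\K)\op$. The counit is invertible because $(K\amalg_{K^H}L)^H=L$.
\end{proof}

We use two standard facts about $\K$, regarded as a category of cofibrant objects. By simplicial approximation, its localization at the weak homotopy equivalences is the \io-category $\fin$ of finite pointed spaces. Also, the localization of $K/\K$ is $K/\fin$, by the dual of~\cite[Corollary 7.6.13]{cisinski}. Let $q:\Orb\op\to\K\to\fin$ be the composite functor, and let
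\[ q_!:\Psh(\Orb)\rightleftarrows\Fun(\fin,\cS):q^* \]
be the induced adjunction.

\begin{prop}\label{prop:q}
The functor $q_!$ is a locally cartesian localization and preserves finite products.
\end{prop}
\begin{proof}
A functor with a fully faithful adjoint is a localization. So Lemma~\ref{lem:phi} shows that $O/\Orb\op\to qO/\fin$ is a localization for each $O$, and restriction along it is fully faithful. Taking $O=1$, we see that $q^*$ is fully faithful.

For general $O$, this restriction functor is identified with
\[ \Fun(\fin,\cS)/q_!O\longrightarrow\Psh(\Orb)/O,\qquad A\longmapsto O\times_{q^*q_!O}q^*A, \]
whose left adjoint is $q_!$. So the counit $q_!(O\times_{q^*q_!O}q^*A)\to A$ is an equivalence. Any map $O\to q^*B$ factors through $q^*q_!O$. Hence, for any $A\to B$ in $\Fun(\fin,\cS)$, the map
\[ q_!(Y\times_{q^*B}q^*A)\to q_!Y\times_BA \]
is an equivalence when $Y$ is representable. Both sides preserve colimits in $Y$, so it is always an equivalence.

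By Lemma~\ref{lem:phi}, $q_!$ preserves finite products of representables. Products preserve colimits in each variable, so it preserves all finite products.
\end{proof}

The excisive functors $\fin\to\cS$ form an \io-category equivalent to $T\Sp$, the base of $X$ being $X(0)$. The reflection $P_1$ onto them is accessible and left exact, and it sends the functor represented by $K$ to the dual spectrum of $\Sigma^\infty K$, lying over a point; see~\cite[\S6.1.1]{ha} and~\cite{abfj,hoyois}. Put $\Lambda=P_1q_!$.

\begin{thm}\label{thm:spectra}
The localization $(\E_0)_\Lambda$ is a linear model topos presenting $T\Sp$.
\end{thm}
\begin{proof}
Since $P_1$ is left exact, Proposition~\ref{prop:q} implies that $\Lambda$ is locally cartesian and preserves finite products. So $(\E_0)_\Lambda$ is a type-theoretic model topos by Theorems~\ref{thm:E0} and~\ref{thm:lcloc}.

The functor $\Lambda$ is the colimit-preserving extension of the functor $\Orb\to\Sp\subseteq T\Sp$ that sends $O$ to the dual of $\Sigma^\infty\Phi O$. The latter is symmetric monoidal by Lemma~\ref{lem:phi}. By Proposition~\ref{prop:model}\ref{m3} and the universal property of Day convolution, $\Lambda$ is symmetric monoidal for the external smash product.

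Thus the weak equivalences of $(\E_0)_\Lambda$ are preserved by both $X\otimes-$ and $X\times-$, for every $X$. Together with Proposition~\ref{prop:model}\ref{m2} and 2-out-of-3, this gives~\ref{L1}. It also identifies the underlying symmetric monoidal \io-category.

Finally, evaluation at the terminal orbit and the base of $\Lambda(-)$ are two colimit-preserving functors $\Psh(\Orb)\to\cS$ that send every representable to a point. They therefore agree. So $b$ preserves the new weak equivalences and presents the base functor, and Lemma~\ref{lem:base} gives the rest of~\ref{L2} and~\ref{L3}.
\end{proof}

\section{Other stable categories}\label{sec:stable}

Now write $\E=(\E_0)_\Lambda$. We will reach a general $T\cC$ by forming presheaves and then localizing. In order to keep $\natural$ strict, all the values of a presheaf must have the same base.

For a nonempty small category $\sF$, let $\E[\sF]$ be the following category. An object is a simplicial set $B$ together with a functor from $\sF\op$ to the fiber of $b$ over $B$. A morphism is a natural transformation whose components all have the same base map. Limits and colimits are computed objectwise. For objects $Z_i$ of $\E$ with a common base $B$, we write $\bigvee Z_i$ for their coproduct under $cB$, which again has base $B$. Since the maps $cB\to Z_i$ are monic, it is a homotopy colimit.

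\begin{prop}\label{prop:EF}
With objectwise cofibrations and weak equivalences, $\E[\sF]$ is a type-theoretic model topos. It presents the \io-category $T\Fun(\sF\op,\Sp)$.
\end{prop}
\begin{proof}
For a map $f:X\to Y$, we write $X'=X\amalg_{\natural X}\natural Y$. As in Lemma~\ref{lem:natural}, if $f$ is an (acyclic) monomorphism, then so is $X'\to Y$.

Suppose first that $\sF$ is discrete. Then $\E[\sF]$ is a wide pullback of toposes along the left exact left adjoint $b$, so it is a Grothendieck topos. Each projection $\pi_d$ has a two-sided adjoint $\iota_d$, where $\iota_dZ$ has value $Z$ at $d$ and $\natural Z$ elsewhere. This adjoint preserves monomorphisms and weak equivalences. In particular, a map with right lifting against all monomorphisms is an objectwise weak equivalence. So the model structure exists and is combinatorial by Smith's theorem~\cite[Theorem 1.7]{beke}. It is simplicial, copowers are stable under pullback, and each $\pi_d$ is right Quillen.

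We claim that, conversely, objectwise fibrations are fibrations. Factor an acyclic monomorphism $f$ as $X\to X'\to Y$. The first map is a pushout of $\iota_d(\natural\pi_df)$, for any $d$. The second is a transfinite composite of pushouts of the maps $\iota_d\pi_d(X'\to Y)$, one for each $d$. So the acyclic cofibrations are generated by the images of those of $\E$ under the functors $\iota_d$, which proves the claim.

It follows that the model structure is right proper. As a structure on $p$ we take a structure on each $\pi_dp$. This satisfies the gluing condition and is relatively acyclic, because the $\pi_d$ preserve pullbacks, colimits and monomorphisms.

For general $\sF$, the category $\E[\sF]$ consists of the algebras for the simplicial monad
\[ (MX)(d)=\bigvee_{d\to e}X(e) \]
on $\E[\operatorname{ob}\sF]$. This has a simplicial right adjoint, given by fiber products over the base. At $d$, the map $Y\amalg_XMX\to MY$ is the wedge of the identity of $Y(d)$ with the maps $X'(e)\to Y(e)$, indexed by the non-identity arrows $d\to e$. It is an (acyclic) monomorphism if $X\to Y$ is, so Theorem~\ref{thm:shu}\ref{shu2} applies.

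Lastly, there is a comparison functor from the \io-category presented by $\E[\sF]$ to
\[ \Fun(\sF\op,T\Sp)\times_{\Fun(\sF\op,\cS)}\cS\ \simeq\ T\Fun(\sF\op,\Sp). \]
It preserves colimits and commutes with evaluation at each $d$. On both sides, evaluation at $d$ has a left adjoint given by $(L_dZ)(e)=\bigvee_{e\to d}Z$, and the comparison respects these. So it is fully faithful on maps out of the objects $L_dZ$. These generate both sides under colimits, so it is an equivalence.
\end{proof}

Let $\sA$ be a small symmetric monoidal category, and let $\sF$ be its \textbf{envelope}. The objects of $\sF$ are finite lists $d=(a_i)_{i\in N}$ of objects of $\sA$. A morphism $(a_i)_{i\in N}\to(a'_j)_{j\in N'}$ is a function $\alpha:N\to N'$ together with maps $\bigotimes_{\alpha(i)=j}a_i\to a'_j$ for $j\in N'$. The tensor product is concatenation. A partition of $N'$ pulls back to a partition of $N$, so Day convolution on $\E[\sF]$ takes the simple form
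\begin{equation}\label{eq:env}
(X\otimes Y)(d)=\bigvee_{N=N_1\sqcup N_2}X(d|_{N_1})\otimes Y(d|_{N_2}).
\end{equation}
Its unit has value $I$ at the empty list and $1$ elsewhere.

\begin{prop}\label{prop:env}
If $\sF$ is an envelope, then $\E[\sF]$ is a linear model topos presenting $T\cD$, where $\cD=\Fun(\sF\op,\Sp)$ has the Day convolution.
\end{prop}
\begin{proof}
The tensor product of $\E$ preserves colimits in each variable, and satisfies $X\otimes cB\cong c(bX\times B)$ by~\ref{L3}. So it distributes over wedges, and~\eqref{eq:env} is a symmetric monoidal structure preserving colimits and copowers in each variable. It is closed by the adjoint functor theorem. Conditions~\ref{L2} and~\ref{L3} are inherited from $\E$, and so is~\ref{L1} for the objectwise product $\times$.

The pushout-product for $\otimes$ of $f$ and $g$ has as its $d$-component the wedge of the pushout-products of $f(d|_{N_1})$ and $g(d|_{N_2})$. A map of wedges is monic, or a weak equivalence, if it is so on each summand. This proves~\ref{L1}.

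By Proposition~\ref{prop:EF} and~\ref{L3}, the objects with contractible base form a symmetric monoidal subcategory whose underlying \io-category is $\cD$. Its tensor product preserves weakly contractible colimits and the zero object in each variable, hence all colimits. The functor $d\mapsto L_dI$ is symmetric monoidal and presents the stable Yoneda embedding. So the structure on $\cD$ is Day convolution. By the uniqueness recalled in \S\ref{sec:lmt}, the structure on $T\cD$ is the external tensor product.
\end{proof}

\begin{thm}\label{thm:stable}
For every stable presentably symmetric monoidal \io-category $\cC$, there is a linear model topos presenting $T\cC$.
\end{thm}
\begin{proof}
Choose $\kappa$ such that $\cC$ is $\kappa$-compactly generated and its $\kappa$-compact objects form a symmetric monoidal subcategory $\cC^\kappa$. By Arakawa's theorem~\cite{arakawa}, every small symmetric monoidal \io-category is a symmetric monoidal localization of a small symmetric monoidal 1-category. Choose such a localization $\sA\to\cC^\kappa$, and let $\sF$ be the envelope of $\sA$. The symmetric monoidal functor $\sF\to\sA$ that multiplies out a list has a fully faithful right adjoint, so $\sF\to\cC^\kappa$ is also a localization. Hence the restricted Yoneda functor $\cC\to\cD=\Fun(\sF\op,\Sp)$ is fully faithful. Its left adjoint $\cD\to\cC$ is exact and symmetric monoidal.

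Applying this left adjoint fiberwise gives an accessible localization $T\cD\to T\cC$ that preserves bases and external tensor products. It is left exact, since finite limits of families are computed on bases and then fiberwise. By Theorem~\ref{thm:shu}\ref{shu3}, the corresponding Bousfield localization of $\E[\sF]$ is a type-theoretic model topos. Its weak equivalences are preserved by $b$, by $X\otimes-$ and by $X\times-$. So, as in Theorem~\ref{thm:spectra}, it is a linear model topos presenting $T\cC$.
\end{proof}

\section{Summary}

Combining Theorems~\ref{thm:shu}, \ref{thm:formers} and~\ref{thm:stable}, we obtain our main result.

\begin{thm}\label{thm:main}
Let $\cC$ be a stable presentably symmetric monoidal \io-category, for instance that of spectra or of modules over an $E_\infty$-ring. Then $T\cC$ is presented by a proper simplicial model category $\E$ whose cofibrations are the monomorphisms, with the following structure.
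\begin{enumerate}
\item $\E$ interprets Martin-L\"of type theory with higher inductive types, and has a strict univalent universe for each large enough inaccessible cardinal.
\item $\E$ is a closed symmetric monoidal model category in two ways, presenting the cartesian product and the external tensor product.
\item The base functor is presented by a self-adjoint idempotent Quillen functor $\natural$, with $\natural X$ a natural retract of $X$ and $\natural(X\otimes Y)\cong\natural X\times\natural Y$.
\item $\E$ has tensor types, a unit type and linear function types, stable under pullback as in Theorem~\ref{thm:formers}. These operations and $\natural$, like $\Sigma$-, $\Pi$- and identity types, preserve the fibrations classified by each universe.\qed
\end{enumerate}
\end{thm}

As noted in Remark~\ref{rmk:scope}, it remains to write down the interpretation of a particular syntax for linear homotopy type theory in this structure. It would also be interesting to know whether parts (i) and (ii) can be achieved for every \io-topos with a presentably symmetric monoidal structure. Our construction uses stability in an essential way, through the left exactness of the localization in Theorem~\ref{thm:stable}.

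\begin{thebibliography}{ABFJ18}

\bibitem[ABFJ18]{abfj} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal. Goodwillie's calculus of functors and higher topos theory. \emph{J. Topol.} 11, 2018.

\bibitem[Ara25]{arakawa} K.~Arakawa. Monoidal relative categories model monoidal $\infty$-categories. Preprint, 2025.

\bibitem[Bek00]{beke} T.~Beke. Sheafifiable homotopy model categories. \emph{Math. Proc. Cambridge Philos. Soc.} 129, 2000.

\bibitem[BM11]{bmo} C.~Berger and I.~Moerdijk. On an extension of the notion of Reedy category. \emph{Math. Z.} 269, 2011.

\bibitem[Bra21]{bm} V.~Braunack-Mayer. Combinatorial parametrised spectra. \emph{Algebr. Geom. Topol.} 21, 2021.

\bibitem[Cis19]{cisinski} D.-C.~Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem[Day72]{day} B.~Day. A reflection theorem for closed categories. \emph{J. Pure Appl. Algebra} 2, 1972.

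\bibitem[DK84]{dk} W.~G.~Dwyer and D.~M.~Kan. Singular functors and realization functors. \emph{Indag. Math.} 46, 1984.

\bibitem[GK17]{gk} D.~Gepner and J.~Kock. Univalence in locally cartesian closed $\infty$-categories. \emph{Forum Math.} 29, 2017.

\bibitem[GS17]{gs} N.~Gambino and C.~Sattler. The Frobenius condition, right properness, and uniform fibrations. \emph{J. Pure Appl. Algebra} 221, 2017.

\bibitem[Hir03]{hirschhorn} P.~S.~Hirschhorn. \emph{Model Categories and Their Localizations}. American Mathematical Society, 2003.

\bibitem[Hov99]{hovey} M.~Hovey. \emph{Model Categories}. American Mathematical Society, 1999.

\bibitem[Hoy19]{hoyois} M.~Hoyois. Topoi of parametrized objects. \emph{Theory Appl. Categ.} 34, 2019.

\bibitem[HSS20]{hss} F.~Hebestreit, S.~Sagave and C.~Schlichtkrull. Multiplicative parametrized homotopy theory via symmetric spectra in retractive spaces. \emph{Forum Math. Sigma} 8, 2020.

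\bibitem[Joy08]{joyal} A.~Joyal. Notes on logoi. Unpublished notes, 2008.

\bibitem[Lur09]{htt} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[Lur17]{ha} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[LW15]{lw} P.~L.~Lumsdaine and M.~A.~Warren. The local universes model: an overlooked coherence construction for dependent type theories. \emph{ACM Trans. Comput. Log.} 16, 2015.

\bibitem[Lyd98]{lydakis:sf} M.~Lydakis. Simplicial functors and stable homotopy theory. Preprint, 1998.

\bibitem[Lyd99]{lydakis:gamma} M.~Lydakis. Smash products and $\Gamma$-spaces. \emph{Math. Proc. Cambridge Philos. Soc.} 126, 1999.

\bibitem[MS06]{ms} J.~P.~May and J.~Sigurdsson. \emph{Parametrized Homotopy Theory}. American Mathematical Society, 2006.

\bibitem[NS17]{ns} T.~Nikolaus and S.~Sagave. Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories. \emph{Algebr. Geom. Topol.} 17, 2017.

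\bibitem[OP99]{op} P.~W.~O'Hearn and D.~J.~Pym. The logic of bunched implications. \emph{Bull. Symbolic Logic} 5, 1999.

\bibitem[RFL21]{rfl} M.~Riley, E.~Finster and D.~R.~Licata. Synthetic spectra via a monadic and comonadic modality. arXiv:2102.04099, 2021.

\bibitem[Ril22]{riley} M.~Riley. \emph{A Bunched Homotopy Type Theory for Synthetic Stable Homotopy Theory}. PhD thesis, Wesleyan University, 2022.

\bibitem[Shu19]{shulman} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\bibitem[SS21]{sasch} S.~Sagave and S.~Schwede. Homotopy invariance of convolution products. \emph{Int. Math. Res. Not.}, 2021.

\bibitem[SS23a]{ss:ent} H.~Sati and U.~Schreiber. Entanglement of sections: the pushout of entangled and parameterized quantum information. arXiv:2309.07245, 2023.

\bibitem[SS23b]{ss:monad} H.~Sati and U.~Schreiber. The quantum monadology. arXiv:2310.15735, 2023.

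\bibitem[Ste16]{stephan} M.~Stephan. On equivariant homotopy theory for model categories. \emph{Homology Homotopy Appl.} 18, 2016.

\end{thebibliography}

\end{document}
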